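# Proof of the instanton formula for coherent phase slips in a Bose-Hubbard ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instanton formula for tunneling between two current states of lattice bosons has been tested numerically on a ring of eight sites, where it is accurate to about 10% at very large filling. Here we prove the formula, including its prefactor, for every ring of $L\ge3$ sites. The relative error is at most linear in the effective Planck's constant $h$. The main step is to show that the quantum rotor action has exactly $L$ minimizing instantons, all nondegenerate. We then obtain the splitting of the Bose-Hubbard model itself at finite filling $\nu$, where the instantons become complex. It reduces to the rotor formula when $\nu\gg h^{-3/2}$, and this condition cannot be weakened in general.

---

Instanton methods express a tunneling amplitude through a classical path in imaginary time and the Gaussian fluctuations around it [1]. They are the standard tool for quantum phase slips in Josephson junction rings [2,3] and lattice superfluids [4,5]. With many degrees of freedom they require three assumptions: no cheaper path has been overlooked, there are no extra zero modes, and the effective model reproduces an exponentially small quantity of the microscopic one.

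Danshita and Polkovnikov [4] tested these assumptions by simulating a Bose-Hubbard ring with $L=8$. At filling $\nu=1000$, the instanton formula of the rotor model was within 10% of the simulated splitting for $h\lesssim0.7$. At $\nu=10$ it was only qualitatively correct. The later calculations [3,5] treat other ring sizes within phase-only models and do not bound the error.

Rigorous results exist for general double wells. Simon [6] and Helffer and Sjöstrand [7] obtained the tunneling exponent. Helffer and Sjöstrand also obtained the prefactor, including in a weak magnetic field [8], on the assumption that the minimal paths are known and nondegenerate. To our knowledge this assumption has not been verified for the ring, whose action is not convex. Moreover, the Bose-Hubbard Hamiltonian is not a Schrödinger operator.

In this work we classify the instantons for all $L\ge3$ and derive the Bose-Hubbard splitting with a controlled error. The results are stated first. The proofs are in the Methods and the Supplementary Information (SI).

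## Model

We take $\nu L$ bosons, with $\nu$ an integer, on a ring threaded by half a flux quantum:

$$
H=-J\sum_{j=1}^L\big(e^{-i\theta}b_j^\dagger b_{j+1}+{\rm h.c.}\big)+\frac U2\sum_{j=1}^L n_j(n_j-1),\qquad \theta=\frac\pi L. \tag{1}
$$

Here $J,U>0$. Let $\Delta$ be the difference of the two lowest eigenvalues, and let $h=\sqrt{U/(\nu J)}$.

A gauge transformation moves the whole twist to the link $(L,1)$, which we call link 0. With the common phase removed, the site phases $u$ lie in $X=\{u\in\mathbb R^L:\sum_j u_j=0\}$. The configuration space $\mathbb T$ is the quotient of $X$ by the projection of $2\pi\mathbb Z^L$. The link phases are

$$
x_j=u_{j+1}-u_j\quad(1\le j<L),\qquad x_0\equiv x_L=\pi+u_1-u_L,
$$

and they sum to $\pi$. The rotor Hamiltonian is $-\frac U2\nabla^2+\nu JV$, with

$$
V=\sum_{j=0}^{L-1}\big[W(x_j)-W(\theta)\big],\qquad W(x)=2-2\cos x .
$$

The potential is nonnegative and vanishes only at the two current states $\pm a$, where $a_j=\theta\,(j-\frac{L+1}2)$ (SI, Sec. I B). Both have the same positive Hessian $\Omega^2$. Cyclic shifts of the links fix each well. The reflection $(Pu)_j=u_{L+1-j}$ exchanges them.

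## Phase-slip instantons

By an instanton we mean a global minimizer of

$$
S[u]=\int_{-\infty}^{\infty}\Big[\tfrac12|\dot u|^2+V(u)\Big]dt
$$

among all paths in $\mathbb T$ from $-a$ to $a$. No symmetry or homotopy class is imposed. Minimizers exist, solve $\ddot u=\nabla V$, and approach the wells exponentially [6,7]. We denote the minimal action by $s$.

**Theorem 1.** *For every $L\ge3$ there are exactly $L$ instantons up to time translation. They are the cyclic shifts of one path $u^I$, which satisfies*

$$
u^I(-t)=Pu^I(t)=-u^I(t),\qquad |x_j(t)|\le\max(\theta,\pi/4)\quad(1\le j<L).
$$

*The operator $M=-\partial_t^2+V''(u^I)$ on $L^2(\mathbb R,X)$ is nonnegative, and its kernel is spanned by $\dot u^I$.*

Thus exactly one link slips, and the path runs through the saddle point $u=0$.

To define the prefactor, impose Dirichlet conditions on $[-T,T]$ and set

$$
D(z)=\lim_{T\to\infty}\frac{\det(M+z)}{\det(-\partial_t^2+\Omega^2+z)},\qquad K=D'(0)^{-1/2}. \tag{2}
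$$

Differentiating at $z=0$ removes the zero eigenvalue, so $K$ is the usual ratio of eigenvalue products. The modes of the common phase cancel from that ratio. The formula tested in Ref. [4] is

$$
\Delta_{\rm Ins}=2LK\sqrt{\nu JU}\,\sqrt{\frac{s}{2\pi h}}\;e^{-s/h}. \tag{3}
$$

## Energy splitting

The natural parameters of the Bose-Hubbard model are

$$
\bar\nu=\nu+\tfrac12,\qquad \eta=\sqrt{\frac U{\bar\nu J}},\qquad \epsilon=\sqrt{\frac J{\bar\nu U}}=\frac1{\bar\nu\eta}.
$$

Let $A$ and $g$ be the orthogonal projections onto $X$ of the vectors with components

$$
\cos x_j+\cos x_{j-1}\qquad\text{and}\qquad 2(\dot u_{j+1}\sin x_j-\dot u_{j-1}\sin x_{j-1}),
$$

respectively, with cyclic indices.

**Theorem 2.** *For every $L\ge3$ there are constants $\epsilon_0,\eta_0,C>0$ and real, even, analytic functions $s(\epsilon)$, $K(\epsilon)$ such that, whenever $\epsilon\le\epsilon_0$ and $\eta\le\eta_0$,*

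$$
\Delta=2LK(\epsilon)\sqrt{\bar\nu JU}\,\sqrt{\frac{s(\epsilon)}{2\pi\eta}}\;e^{-s(\epsilon)/\eta}\,(1+r),\qquad |r|\le C\eta . \tag{4}
$$

*Moreover, $K(\epsilon)=K+O(\epsilon^2)$ and $s(\epsilon)=s-\kappa\epsilon^2+O(\epsilon^4)$, where*

$$
\kappa=\int\Big[\tfrac12|A|^2-\tfrac18|\ddot u|^2\Big]dt-\tfrac12\langle g,M^{-1}g\rangle \tag{5}
$$

*is evaluated on $u^I$. The splitting of the rotor Hamiltonian is $\Delta_{\rm Ins}[1+O(h)]$.*

No relation between $\epsilon$ and $\eta$ is required. In particular, Eq. (4) covers the Gross-Pitaevskii limit $\nu\to\infty$ at any fixed, sufficiently large $\nu U/J$.

## Comparison with the rotor formula

Inserting $\eta=h(1+1/2\nu)^{-1/2}$ into Eq. (4) gives

$$
\ln\frac{\Delta}{\Delta_{\rm Ins}}=-\frac{s}{4\nu h}+\frac{\kappa}{\nu^2h^3}+O\Big(h+\epsilon^2+\frac{\epsilon^4}{h}\Big). \tag{6}
$$

As $h\to0$, Eq. (3) is therefore asymptotically exact for the Bose-Hubbard model if $\nu h^{3/2}\to\infty$. Its relative error is $O(h)$ if $\nu\ge h^{-2}$.

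If instead $\nu h^{3/2}\to c\in(0,\infty)$, then $\Delta/\Delta_{\rm Ins}\to e^{\kappa/c^2}$. For $L=3$ we prove $\kappa\ge16\pi/9-3\sqrt3>0$, so the exponent $3/2$ is optimal. For this ring the ratio even diverges when $h^{-1}\ll\nu\ll h^{-3/2}$. The customary conditions for the rotor approximation, $\nu\gg1$ and $\nu U\gg J$, hold throughout that range, so they do not suffice for the splitting.

Equation (6) also indicates why the simulations needed such large fillings. With the value $s=7.363$ reported in Ref. [4] for $L=8$, the first term at $h=0.7$ lowers $\Delta$ by 23% for $\nu=10$, but by only 0.3% for $\nu=1000$. It grows as $h$ decreases, consistent with the slower convergence in $\nu$ seen there at smaller $h$.

## Summary

We have shown that the rotor ring at half flux has exactly $L$ instantons, all nondegenerate, and that the instanton formula holds with relative error $O(h)$. Equation (4) extends the formula to the Bose-Hubbard model at finite filling.

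Our error constants depend on $L$ and have not been evaluated. The theorems therefore do not certify a percentage at a given $h$, and they do not cover $L\to\infty$ at fixed $h$. The sign of $\kappa$ has been determined only for $L=3$.

## Methods

We first rewrite Eq. (1) exactly as a differential operator. For two sites this transformation, including the shift of the particle number, is due to Anglin, Drummond and Smerzi [9].

Represent $\prod_j(b_j^\dagger)^{n_j}|0\rangle$ by $\exp[i\sum_j(n_j-\nu)u_j]$. The two hopping terms on link $j$ become $e^{-ix_j}(\nu-i\partial_{j+1})$ and $e^{ix_j}(\nu-i\partial_j)$. Up to a constant, $H$ is then the restriction of

$$
H'=-\tfrac U2\nabla^2+\nu JV+J\big(iA+\tfrac12\nabla V\big)\cdot\nabla
$$

to the invariant subspace of $L^2(\mathbb T)$ spanned by the modes with all $n_j\ge0$. Since $\nabla^2V=-2V+4L\cos\theta$, we find

$$
e^{-JV/2U}H'e^{JV/2U}=\bar\nu J\,Q-JL\cos\theta,
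$$

where

$$
Q=-\frac{\eta^2}2\nabla^2+V+i\epsilon\eta\,A\cdot\nabla+\epsilon^2G,\qquad G=\tfrac18|\nabla V|^2+\tfrac i2A\cdot\nabla V. \tag{7}
$$

The rotor Hamiltonian is $\nu JQ$ with $\epsilon=0$ and $\eta=h$.

The unphysical modes add no low eigenvalues. To see this, let $H'\Psi=E\Psi$, and let $f$ be the part of $\Psi$ with some $n_j<0$. Invariance of the physical subspace gives $E\|f\|^2=\langle f,H'f\rangle$. Also $\|\nabla f\|\ge\nu\|f\|$. For small $\epsilon$,

$$
{\rm Re}\,E\,\|f\|^2\ge\tfrac U2\|\nabla f\|^2-CJ\|\nabla f\|\|f\|\ge c\,\epsilon^{-2}\,\bar\nu J\|f\|^2 .
$$

Hence $f=0$ whenever the corresponding eigenvalue of $Q$ has real part below 1. It suffices to find the two lowest eigenvalues of $Q$.

We regard $Q$ as defined for all real $\epsilon$ and all $\eta>0$. It is not self-adjoint, but it has three useful symmetries:

- It commutes with $P$.
- It commutes with complex conjugation combined with $u\to-u$.
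- Its transpose is $Q(\epsilon)^T=Q(-\epsilon)$, because $\nabla\cdot A=0$.

Section I of the SI proves Theorem 1. Section II derives the splitting of $Q$ by adapting the method of Refs. [7,8]. Section III identifies the constants.

# Supplementary Information

## I. Classification of the instantons

### A. Removal of extra phase slips

We first show that, after a cyclic shift, every instanton lifts to a path in $X$ from $-a$ to $a$ with

$$
|x_j(t)|\le\pi\qquad(1\le j<L). \tag{8}
$$

This amounts to excluding vortex-antivortex pairs. Garroni, Petrache and Spadaro [10] proved a related result for planar lattice energies with prescribed boundary data. Here we need the statement on a cylinder, with continuous time, and for every minimizer.

**Level curves.** Let $u$ be an instanton, and set $u_{j+L}=u_j+\pi$. Define $F(y,t)$ by interpolating $F(j,t)=e^{iu_j(t)}$ linearly in $y$. Then $F(y+L,t)=-F(y,t)$, so the sets

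$$
Z_\alpha=\{{\rm Im}(e^{-i\alpha}F)=0\},\qquad0\le\alpha<\pi,
$$

are well defined on the cylinder $(\mathbb R/L\mathbb Z)\times\mathbb R$.

For $t\ll0$, $\arg F$ decreases strictly by $\pi$ around the ring. For $t\gg0$ it increases strictly by $\pi$. Thus $F$ has a zero $p$, which we place on link 0. Zeros occur at the midpoints of links with $x_j\equiv\pi\pmod{2\pi}$, and there are finitely many by analyticity in $t$. Every $Z_\alpha$ contains $p$ and meets each circle of large $|t|$ exactly once.

For all but finitely many $\alpha$, the set $Z_\alpha$ is a one-dimensional manifold. Inside a link, the defining function has a nonzero $y$ derivative on $Z_\alpha$ unless $u_j\equiv u_{j+1}\equiv\alpha\pmod\pi$. On a site line it has a nonzero $t$ derivative unless $\alpha$ is a critical value of $u_j$ modulo $\pi$. On a bounded time interval these conditions exclude only finitely many $\alpha$.

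For the remaining $\alpha$, the set consists of one line joining the two ends of the cylinder, and possibly some closed curves. A closed curve avoids the line, so it bounds a disk.

Reflect $F$ on that disk in the axis $\mathbb Re^{i\alpha}$. The site values remain continuous unit vectors with unchanged speed. The chords $|F(j+1,t)-F(j,t)|$ do not grow, because each straight segment is replaced by a broken line of the same length. Since $W(x_j)$ is the squared chord, the action does not increase. Removing the common phase cannot increase it either, and lowers it unless that phase is constant.

The new path is therefore a minimizer that agrees with $u$ for $t\ll0$. By uniqueness for the equation of motion, it equals $u$. But $Z_\alpha$ is locally a graph over $t$ inside each link, so the closed curve crosses a site line, and some site value has changed. This is a contradiction. Hence $Z_\alpha$ is a single line through $p$.

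**Reconstruction of the phases.** Cut this line at $p$ and orient both halves toward $p$. Let $\gamma$ be a path made of horizontal segments and pieces of site lines, avoiding the zeros of $F$. Let $N_\alpha(\gamma)$ be its signed intersection number with the two halves. Crossing an upward curve in the direction of increasing $y$ counts as $-1$. Define

$$
\Theta(\gamma)=\int_0^\pi N_\alpha(\gamma)\,d\alpha .
$$

This quantity has three properties.

1. It is unchanged by deformations with fixed endpoints that avoid $p$. It equals $-\pi$ on a circle below $p$ and $+\pi$ on a circle above $p$. These circles generate the homology of the punctured cylinder.
2. $|\Theta(\gamma)|$ is at most $\int_0^\pi\#(\gamma\cap Z_\alpha)\,d\alpha$, which is the total variation of $\arg F$ along $\gamma$.
3. In each region of large $|t|$, it equals the increment of $\arg F$.

Fix $t_0\ll0$ and put $u'_j(t)=u_1(t_0)+\Theta(\gamma)$, where $\gamma$ runs from $(1,t_0)$ to $(j,t)$ in the $(y,t)$ plane. By property 1, this is well defined modulo $2\pi$, and $u'_{j+L}\equiv u'_j+\pi$. Let $x'_j(t)$ be $\Theta$ of the horizontal segment across link $j$.

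By property 2, for almost every $t$ we have $|\dot u'_j|\le|\dot u_j|$, and $|x'_j|$ is at most the distance from $x_j$ to $2\pi\mathbb Z$. Hence $S[u']\le S[u]$. By property 3, $u'$ joins the same wells and equals $u$ for $t\ll0$. As before, $u'=u$.

For $1\le j<L$, the horizontal segment never passes through $p$ as $t$ varies. By property 1, $x'_j$ therefore extends continuously to all $t$. It is the continuous lift of $x_j$ starting from $-\theta$, and it is bounded by $\pi$. This proves Eq. (8).

### B. Uniqueness

**Three sites.** Write $x_{1}=x+z$ and $x_2=x-z$. Then $\frac12|\dot u|^2=\dot x^2+\dot z^2/3$, and

$$
V=(2\cos x-\cos z)^2+\sin^2z=(2\cos x-1)^2+4\cos x\,(1-\cos z).
$$

The first form identifies the two zeros. By Eq. (8), $x$ runs from $-\pi/3$ to $\pi/3$. The second form then gives $S\ge2\int_{-\pi/3}^{\pi/3}(2\cos x-1)\,dx$, with equality only for

$$
z=0,\qquad\dot x=2\cos x-1. \tag{9}
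$$

**Convex relaxation.** Now let $L\ge4$. The tangent to $W$ at $\pi/4$ passes below $W(\pi)$, since $2-\sqrt2+3\sqrt2\pi/4<4$. We can therefore choose an even $C^2$ function $\tilde W$ with $\tilde W''>0$ such that

$$
\tilde W=W\ \text{on }[0,\tfrac\pi4],\qquad \tilde W'\le W'\ \text{on }[0,\tfrac\pi2],\qquad \tilde W\le W\ \text{on }[0,\pi].
$$

It suffices to let $\tilde W''$ drop rapidly to a small positive constant beyond $\pi/4$.

Define $\tilde V$ and $\tilde S$ on $X$ by replacing $W$ with $\tilde W$ on every link except link 0. The potential $\tilde V$ is even and coercive. If $0\le u_L-u_1\le\pi$, then $W(x_0)\ge\tilde W(x_0)$, and Jensen's inequality for all $L$ links gives $\tilde V\ge0$, with equality only at $a$. If $u_L-u_1>\pi$, Jensen's inequality for the other $L-1$ links gives $\tilde V>0$. Thus the only zeros are $\pm a$.

Every point of $\mathbb T$ has a lift satisfying Eq. (8), where $V\ge\tilde V$. This also proves the stated properties of $V$.

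We show next that $\tilde S$ has a unique minimizer $\tilde u$ up to translation, and that it obeys $|x_j|\le\pi/4$ for $1\le j<L$. For any instanton $u$ it then follows that

$$
S[u]\ge\tilde S[u]\ge\tilde S[\tilde u]=S[\tilde u]\ge S[u],
$$

so $u$ is a translate of $\tilde u$.

**Symmetry and ordering.** The map $R=-P$ fixes $\pm a$ and $x_0$, and exchanges $x_j$ with $x_{L-j}$. By strict convexity, replacing $u$ with $(u+Ru)/2$ lowers $\tilde S$ unless $u=Ru$. Minimizers are therefore described by $q_k=u_{L+1-k}=-u_k$, with $1\le k\le\lfloor L/2\rfloor$.

In these variables link 0 depends only on $q_1$. The Hessian of $\tilde V$ is tridiagonal, with strictly negative entries next to the diagonal. For any continuous matrix $\mathcal H(t)$ of this type we have a maximum principle:

> If $\ddot\xi=\mathcal H\xi$, all $\xi_k\ge0$, and one component vanishes at some time, then $\xi\equiv0$.

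Indeed, at such a zero $\dot\xi_k=0$ and $\ddot\xi_k\ge0$. The equation forces the neighboring components to vanish too. Repeating the argument gives zero initial data.

We now use the ordering argument of Aubry-Mather theory [11]. Let $q$ and $q'$ be minimizers with $q_1(0)=q'_1(0)$. Convexity of $\tilde W$ gives

$$
\tilde S[\max(q,q')]+\tilde S[\min(q,q')]\le\tilde S[q]+\tilde S[q'],
$$

so the componentwise maximum is also a minimizer. Its difference from either $q$ or $q'$ satisfies the hypotheses of the maximum principle. Hence $q=q'$.

This proves uniqueness up to translation. It also shows that $q_1$ is strictly increasing, since a repeated value would make $q$ periodic. Fix $q_1(0)=0$. Comparison with $-q(-t)$ shows that $q$ is odd. In particular, $\theta<x_0\le\pi$ for $t\ge0$.

**Bounds on the links.** Put $I_0=2\sin x_0$ and $I_j=\tilde W'(x_j)$ for the other links. The equation of motion is

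$$
\ddot x_j=2I_j-I_{j-1}-I_{j+1}. \tag{10}
$$

Consider $t\ge0$ and $1\le j<L$. There $I_0\ge0$, $x_j(0)=0$ and $x_j(\infty)=\theta\le\pi/4$.

Suppose the minimum of $x_j(t)$ is negative, and take the smallest $j$ at which it is attained. Then Eq. (10) gives $\ddot x_j<0$, which is impossible at a minimum. So all $x_j\ge0$.

Suppose the maximum exceeds $\pi/4$, and again take the smallest $j$. By mirror symmetry, $j\le L/2$. If $j\ge2$, Eq. (10) gives $\ddot x_j>0$, which is impossible. If $j=1$, then $x_0+x_2\le\pi-x_1-x_{L-1}<\pi/2$, and

$$
I_0+I_2\le2\sin x_0+2\sin x_2<2\sqrt2<2I_1 .
$$

This gives $\ddot x_1>0$, again impossible. Thus $0\le x_j\le\pi/4$, and $t<0$ follows by oddness.

The $L$ cyclic shifts are distinct, because they slip different links.

### C. Fluctuations

Minimality gives $M\ge0$, and $M$ commutes with $R$.

If $R\xi=-\xi$, then $\xi_1=\xi_L$ and link 0 drops out:

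$$
\langle\xi,M\xi\rangle=\int\Big[|\dot\xi|^2+\sum_{j=1}^{L-1}2\cos x_j\,(\xi_{j+1}-\xi_j)^2\Big]dt\ge c\|\xi\|^2 .
$$

If $R\xi=\xi$, we use the variables $q_k$. Replacing each component by its absolute value does not increase the quadratic form, so this operation preserves the kernel. By the maximum principle, a kernel element whose first component vanishes at $t=0$ is zero. The kernel is therefore one-dimensional, which completes the proof of Theorem 1. ∎

## II. Splitting of the two lowest levels

Positive constants $c,C$ may depend on $L$ and change from line to line. Throughout, $|\epsilon|$ and $\eta$ are small.

### A. Location of the levels

Let $d(u,u')$ be the distance in the metric $2V|du|^2$, and put $d(u)=d(u,a)$. Then $d+d\circ P\ge s$, with equality exactly on the instantons and their endpoints.

Choose a smooth domain $\mathcal D$ containing $-a$, with $a$ outside its closure. We require its boundary $\Gamma$ to meet the instantons only at their midpoints, and to be flat and orthogonal to them there. A thin neighborhood of the $L$ first halves can be shaped in this way.

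Next choose a smooth function $Y\ge0$ with $Y(-a)>0$. Its support is so small that it lies in $\mathcal D\cap\{d\ge3s/4\}$, and that $Y\circ P$ vanishes on $\mathcal D$. The operator $Q+Y$ has the single well $a$.

Write $Q_0$ for $Q$ at $\epsilon=0$. Let $e_0=\frac12{\rm tr}\,\Omega$, and let $\omega$ be the smallest eigenvalue of $\Omega$. By the harmonic approximation theorem [6,7], $Q_0$ has one eigenvalue $\eta e_0+o(\eta)$ in each parity sector of $P$, and all the others are at least $\eta(e_0+\omega)-o(\eta)$. The same holds for $Q_0+Y$, with one low eigenvalue in total.

Both $A$ and $\nabla V$ vanish at the wells, so $|A|^2+|G|\le CV$. Consequently,

$$
\big\|(Q_0+\eta)^{-1/2}(Q-Q_0)(Q_0+\eta)^{-1/2}\big\|\le C|\epsilon| ,
$$

and likewise with $Y$ added. A Neumann series shows that the resolvents of $Q$ and $Q+Y$ are $O(1/\eta)$ on the set

$$
{\rm Re}\,z\le\eta(e_0+\omega/2),\qquad|z-\eta e_0|\ge\eta\omega/8 .
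$$

The Riesz projections for the circle $|z-\eta e_0|=\eta\omega/4$ thus have rank independent of $\epsilon$. In the above half-plane, $Q$ has exactly two eigenvalues $E_\pm$, of parity $\pm$, and $Q+Y$ has exactly one, $\mu$. The symmetries listed in the Methods make $E_\pm$ real and even in $\epsilon$.

For either operator, denoted $\hat Q$, with projection $\Pi$, the contour integral also gives

$$
\|(1-\Pi)f\|\le C\eta^{-1}\|(\hat Q-z)f\|\qquad\text{for }|z-\eta e_0|\le\eta\omega/8. \tag{11}
$$

### B. The WKB state

Let $\mathcal S$ be the union of $a$ and the $L$ second halves of the instantons, midpoints included.

**The phase.** The function $d$ is analytic near $\mathcal S$. To see this, note that a nonzero solution of $M\xi=0$ decaying at $+\infty$ cannot vanish at a finite time. Otherwise its extension by zero to earlier times would be a null vector of the nonnegative form $M$. It would then be a smooth solution, and hence zero.

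The stable manifold of $(a,0)$ is therefore an analytic graph near $\mathcal S$. The minimizing path from a point of $\mathcal S$ to $a$ is unique by Theorem 1. By compactness, minimizing paths from nearby points lie on this graph. So $d$ is analytic there, and these paths obey $\dot u=-\nabla d$.

Now consider the holomorphic Lagrangian

$$
\mathcal L_\epsilon=\tfrac12(\dot u+i\epsilon A)^2+V+\epsilon^2G. \tag{12}
$$

The point $a$ remains a hyperbolic equilibrium of zero energy. Its stable manifold is Lagrangian, and compact pieces of it depend holomorphically on $\epsilon$. On a fixed complex neighborhood of $\mathcal S$, the momentum on this manifold is thus $-\nabla\Phi_\epsilon$, where

$$
\tfrac12(\nabla\Phi_\epsilon)^2+i\epsilon A\cdot\nabla\Phi_\epsilon=V+\epsilon^2G,\qquad\Phi_\epsilon=d+O(\epsilon|u-a|^2).
$$

Here $\Phi_\epsilon(u)$ is the action of the trajectory from $u$ to $a$. With $\mathcal V=\nabla\Phi_\epsilon+i\epsilon A$,

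$$
e^{\Phi_\epsilon/\eta}Qe^{-\Phi_\epsilon/\eta}=\eta\big(\mathcal V\cdot\nabla+\tfrac12\nabla^2\Phi_\epsilon\big)-\tfrac{\eta^2}2\nabla^2 .
$$

**The amplitude.** Let $\varphi_t$ be the flow of $-\mathcal V$, which converges exponentially to $a$. If $\rho(a)=0$, then $\mathcal T\rho=\int_0^\infty\rho\circ\varphi_t\,dt$ solves $\mathcal V\cdot\nabla\mathcal T\rho=\rho$. Define

$$
e_\epsilon=\tfrac12\nabla^2\Phi_\epsilon(a),\qquad b_\epsilon=\exp\big[-\mathcal T(\tfrac12\nabla^2\Phi_\epsilon-e_\epsilon)\big].
$$

For $f$ with $f(a)=1$, define also

$$
m(f)=\tfrac12\nabla^2(b_\epsilon f)(a),\qquad\rho(f)=\frac{\nabla^2(b_\epsilon f)}{2b_\epsilon}-m(f)f .
$$

Then

$$
\big(Q-\eta e_\epsilon+\eta^2m(f)\big)\,b_\epsilon fe^{-\Phi_\epsilon/\eta}=\eta\,b_\epsilon e^{-\Phi_\epsilon/\eta}\big[\mathcal V\cdot\nabla f-\eta\rho(f)\big]. \tag{13}
$$

We make the bracket exponentially small by iterating on nested complex domains. Using the flow at $\epsilon=0$, set

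$$
\ell(z)=\int_0^\infty\big[|\varphi_tz-a|+\Lambda\,{\rm dist}(\varphi_tz,\mathcal S)\big]dt .
$$

This function is Lipschitz, and its maximum $\ell_0$ on $\mathcal S$ is independent of $\Lambda$. For a large fixed $\Lambda$, the sets $\mathcal U_\tau=\{\ell<\ell_0+3-\tau\}$, with $0\le\tau\le2$, are thin complex neighborhoods of $\mathcal S$.

Where $\ell\ge\ell_0/2$, the function $\ell$ decreases along the flow at a rate bounded below. This persists for small $\epsilon$. Hence, for $z\in\mathcal U_{\tau+\sigma}$, the point $\varphi_tz$ is at distance at least $c\min(1,\sigma+t)$ from the complement of $\mathcal U_\tau$.

Let $\|\cdot\|_\tau$ be the supremum norm on $\mathcal U_\tau$. For holomorphic $f,\tilde f$ bounded by 2 and equal to 1 at $a$, Cauchy's estimates give

$$
\|\mathcal T\rho(f)-\mathcal T\rho(\tilde f)\|_{\tau+\sigma}\le C\|f-\tilde f\|_\tau\int_0^\infty\frac{e^{-ct}\,dt}{\min(1,\sigma+t)^2}\le\frac{C_1}\sigma\|f-\tilde f\|_\tau .
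$$

Start from $f_0=1$, iterate $f_{k+1}=1+\eta\mathcal T\rho(f_k)$, and take $\sigma=2C_1\eta$. By induction, $\|f_{k+1}-f_k\|_{k\sigma}\le C\eta\,2^{-k}$ for $k\le1/\sigma$.

The last iterate $f$ satisfies $f=1+O(\eta)$ on $\mathcal U_2$. The bracket in Eq. (13) is then $\eta$ times the difference of two successive values of $\rho$, so it is $O(e^{-c/\eta})$.

Let $\zeta$ be a cutoff supported in the real part of $\mathcal U_2$, equal to 1 near $\mathcal S$ and zero on the support of $Y$. Our approximate eigenpair is

$$
\psi_0=\zeta\,b_\epsilon f\,e^{-\Phi_\epsilon/\eta},\qquad\mu_0=\eta e_\epsilon-\eta^2m(f).
$$

### C. Comparison with the exact state

Fix a small $\delta>0$ and take $|\epsilon|\le\epsilon_0(\delta)$. We write $F\lesssim e^{-x/\eta}$ for $|F|\le C_\delta e^{-(x-C\delta)/\eta}$. The constants $c,C$ are independent of $\delta$, which is finally chosen much smaller than every ratio $c/C$ that occurs.

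Let $\Sigma$ be the support of $\nabla\zeta$, on which $d\ge c$. Equation (13) gives

$$
(Q+Y-\mu_0)\psi_0\lesssim e^{-(d+c)/\eta}+\mathbf 1_\Sigma\,e^{-d/\eta}.
$$

The norm of $\psi_0$ is of order $\eta^{(L-1)/4}$. By Eq. (11), the exact eigenfunction $\psi=\Pi\psi_0$ of $Q+Y$ satisfies

$$
\|\psi-\psi_0\|+|\mu-\mu_0|\lesssim e^{-c/\eta}.
$$

To control the error under the barrier we use an Agmon estimate. Let $w$ be real and Lipschitz, with $|\nabla w|\le(1-\delta)\sqrt{2V}$. Integrate by parts, and absorb the first-order term of $Q$ into the kinetic energy using $|A|^2\le CV$. This gives

$$
{\rm Re}\,\langle e^{2w/\eta}\phi,(Q+Y-\mu)\phi\rangle\ge\int\big[\delta(V+Y)-C\eta\big]\,|e^{w/\eta}\phi|^2 .
$$

For small $\eta$, the bracket is bounded below by a positive constant outside $\{d\le\delta\}$. Therefore

$$
\|e^{w/\eta}\phi\|\le C_\delta\Big(\|e^{w/\eta}(Q+Y-\mu)\phi\|+e^{(w(a)+\delta)/\eta}\|\phi\|\Big).
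$$

Apply this first with $\phi=\psi$ and $w=(1-\delta)d$. Apply it again with $\phi=\psi-\psi_0$ and

$$
w(u)=(1-\delta)\min\Big\{d(u)+c,\ \min_{u'\in\Sigma}\big[d(u,u')+d(u')\big]\Big\}.
$$

In both cases the right side is $\lesssim1$. Near a midpoint, the inner minimum exceeds $d(u)$ by a positive constant, because the minimizing path from the midpoint to $a$ avoids $\Sigma$. We obtain

$$
\psi\lesssim e^{-d/\eta}\ \text{ everywhere},\qquad\psi-\psi_0\lesssim e^{-(d+c)/\eta}\ \text{ near the midpoints}. \tag{14}
$$

Interior elliptic estimates on balls of radius $\eta$ make these bounds pointwise and extend them to gradients. They cost only powers of $\eta$.

### D. Flux through the barrier

Let $\psi'$ be the state constructed with $-\epsilon$ in place of $\epsilon$. It satisfies $(Q^T+Y)\psi'=\mu\psi'$. Put $\chi=\psi'\circ P$.

By Eq. (14), $(Q^T-\mu)(\psi'\pm\chi)\lesssim e^{-3s/4\eta}$. By Eq. (11), there are eigenfunctions $\Psi_\pm$ of $Q^T$, with eigenvalues $E_\pm$, such that

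$$
\|\Psi_\pm-(\psi'\pm\chi)\|\lesssim e^{-3s/4\eta}.
$$

Multiplying $(Q-\mu)\psi=-Y\psi$ by $\Psi_\pm$ and integrating gives

$$
(E_\pm-\mu)\int\Psi_\pm\psi=\mp\mathcal F+\mathcal R_\pm,\qquad\mathcal F=\int\chi Y\psi,\qquad\mathcal R_\pm\lesssim e^{-3s/2\eta}. \tag{15}
$$

Up to an exponentially small error, $\int\Psi_\pm\psi=\int\psi'\psi$. Laplace's method at $a$ then yields

$$
\int\Psi_\pm\psi=\frac{(2\pi\eta)^{(L-1)/2}}{\det[\Phi_\epsilon''(a)+\Phi_{-\epsilon}''(a)]^{1/2}}\,[1+O(\eta)]. \tag{16}
$$

Inside $\mathcal D$ we have $(Q^T-\mu)\chi=0$. Green's formula, with outward normal $n$, gives

$$
\mathcal F=\int_\Gamma\Big[\tfrac{\eta^2}2(\chi\,\partial_n\psi-\psi\,\partial_n\chi)-i\epsilon\eta\,(A\cdot n)\,\chi\psi\Big].
$$

By Eq. (14), we may keep only small neighborhoods of the $L$ midpoints and use the WKB states there. The error is $\lesssim e^{-(s+c)/\eta}$. Cyclic symmetry makes the $L$ contributions equal.

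Near $u=0$, the exponent is $-(\Phi_\epsilon+\Phi_{-\epsilon}\circ P)/\eta$. At $\epsilon=0$ the Hessian of this phase is

$$
B=(d+d\circ P)''(0)\ge0 .
$$

For each $y$, there are solutions of $M\xi=0$ with $\xi(0)=y$ that decay at $+\infty$ and at $-\infty$, respectively. They have the same derivative at $t=0$ exactly when $By=0$. By Theorem 1, the kernel of $B$ is thus spanned by $\dot u^I(0)$, and $B$ is positive definite along $\Gamma$.

For small $\epsilon$, the phase therefore has a unique nearby critical point on the complexified hyperplane. Call its critical value $s(\epsilon)$. Shift the contour through this point, which lies at distance $O(\epsilon)$ from the origin. The connecting pieces contribute $O(e^{-(s+c)/\eta})$, and Laplace's method applies uniformly in $\epsilon$.

At $\epsilon=0$, the leading amplitude is $\eta v\,b_0(0)^2$, where $v=|\dot u^I(0)|$. The Gaussian integral is $(2\pi\eta)^{(L-2)/2}(\det{}'B)^{-1/2}$, where the prime omits the zero eigenvalue.

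Since $s(\epsilon)=s+O(\epsilon)$, all the exponential errors above are negligible. Equations (15) and (16) give

$$
E_--E_+=2L\,k(\epsilon)\sqrt{\frac\eta{2\pi}}\;e^{-s(\epsilon)/\eta}\,[1+O(\eta)], \tag{17}
$$

where $s(\epsilon)$ and $k(\epsilon)$ are analytic, and

$$
k(0)=v\,b_0(0)^2\sqrt{\frac{\det2\Omega}{\det{}'B}} . \tag{18}
$$

The left side of Eq. (17) is real and even in $\epsilon$ for all small $\eta$. Hence $s(\epsilon)$ and $k(\epsilon)$ are real and even. Multiplying by $\bar\nu J$ gives Eq. (4), with $K(\epsilon)=k(\epsilon)/\sqrt{s(\epsilon)}$.

## III. Evaluation of the constants

### A. The fluctuation determinant

For $z$ near 0, write the solutions of $(M+z)\xi=0$ that decay at $\pm\infty$ as $\dot\xi=\mp B_\pm(t,z)\xi$. The matrices $B_\pm$ converge exponentially to $\Omega_z=(\Omega^2+z)^{1/2}$ as $t\to\pm\infty$.

On $[-T,T]$, take the two matrix solutions that vanish at the respective endpoints with unit slope. The Gel'fand-Yaglom formula equates the ratio in Eq. (2) with the determinant of their Wronskian, divided by its free value (see Ref. [1], and Ref. [12] for matrix equations on the line). We evaluate the Wronskian at $t=0$, use Liouville's formula for the determinants of the two solutions, and let $T\to\infty$. The result is

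$$
D(z)=\frac{\det B(z)}{\det2\Omega_z}\exp\Big[\int_0^\infty{\rm tr}(B_+-\Omega_z)\,dt+\int_{-\infty}^0{\rm tr}(B_--\Omega_z)\,dt\Big],
$$

where $B(z)=B_+(0,z)+B_-(0,z)$.

At $z=0$, the matrices $B_+$ and $B_-$ are the Hessians of $d$ and $d\circ P$ along $u^I$. Thus $B(0)=B$, and the exponential equals $b_0(0)^{-4}$. For real $z$,

$$
y\cdot B(z)y=\min_{\xi(0)=y}\langle\xi,(M+z)\xi\rangle .
$$

For $z=0$ and the unit vector $y=\dot u^I(0)/v$, the minimizer is $\dot u^I/v$. The vanishing eigenvalue of $B(z)$ therefore has derivative $\|\dot u^I\|^2/v^2=s/v^2$. By Eq. (18),

$$
D'(0)=\frac s{v^2}\,\frac{\det{}'B}{\det2\Omega}\,b_0(0)^{-4}=\frac s{k(0)^2}.
$$

Hence $K(0)=K$. Setting $\epsilon=0$ and $\eta=h$ in Eq. (17) now proves the statement about the rotor model.

### B. The finite-filling correction

The function $\Phi_\epsilon(u)$ is the action of Eq. (12) from $u$ to $a$. By reflection and time reversal, $\Phi_{-\epsilon}(Pu)$ is the action of the same Lagrangian from $-a$ to $u$.

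At the critical point on $\Gamma$, the two trajectories have the same tangential momentum. Both have zero energy and normal velocity close to $v\ne0$, so their normal momenta agree too. They join into a complex instanton $u_\epsilon=u^I+\epsilon\xi+O(\epsilon^2)$, whose action is $s(\epsilon)$.

The action functional is

$$
S[u]+i\epsilon\int A\cdot\dot u\,dt+\epsilon^2\int\big(G-\tfrac12A^2\big)dt .
$$

The first variation of $\int A\cdot\dot u\,dt$ has components $\sum_k(\partial_jA_k-\partial_kA_j)\dot u_k=g_j$.

On $u^I$, the vectors $A$ and $g$ are even under $P$, while $\dot u$ and $\nabla V=\ddot u$ are odd. Hence $A\cdot\dot u=A\cdot\nabla V=0$, and $g$ lies in the sector where $M$ is invertible. To first order the equation of motion is $M\xi=-ig$. The coefficient of $\epsilon^2$ in $s(\epsilon)$ is therefore

$$
\tfrac12\langle g,M^{-1}g\rangle+\int\Big[\tfrac18|\ddot u|^2-\tfrac12|A|^2\Big]dt=-\kappa .
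$$

This completes the proof of Theorem 2. ∎

### C. Three sites

On the instanton (9), direct substitution gives

$$
\tfrac12|A|^2=\tfrac13(1+\cos x)^2\dot x^2,\qquad\tfrac18|\ddot u|^2=\dot x^2\sin^2x,\qquad|g|^2=\tfrac{32}3(1+\cos x)^2\dot x^2\sin^2x .
$$

In the sector containing $g$, we have $M=-\partial_t^2+6\cos x\ge6\cos x$. Also $(1+\cos x)^2/\cos x\le9/2$ for $|x|\le\pi/3$. Thus $\frac12\langle g,M^{-1}g\rangle\le4\int\dot x^2\sin^2x\,dt$, and

$$
\kappa\ge\int_{-\pi/3}^{\pi/3}\Big[\tfrac13(1+\cos x)^2-5\sin^2x\Big](2\cos x-1)\,dx=\frac{16\pi}9-3\sqrt3>0 .
$$
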